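\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\fq}{(\mathbb F_q)}
\newcommand{\UU}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Generalized Whittaker models of finite unitary groups]{Wavefront sets and generalized Whittaker models for unitary groups over arbitrary finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible representation of $\UU_n\fq$. For large fields, Peng and Wang showed that the generalized Whittaker model of $\pi$ is one-dimensional at its wavefront set and nonzero at every smaller nilpotent orbit. In this paper, we give a cancellation-free formula for the dimension of every model and decide exactly when it vanishes, with no assumption on $q$ or on the characteristic. The non-vanishing theorem holds for all $\pi$ if and only if $q\ge n$. In this range, the model at an orbit of codimension $2D$ in the closure of the wavefront set has dimension between $(q+1-n)^D$ and $(q+1)^D$, and both bounds are sharp. For arbitrary $q$, we classify the representations for which the non-vanishing theorem holds and show that it can be tested on a single orbit.
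\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of an arbitrary prime, and let $G=\UU_n$, $n\ge2$, be the unitary group over $\Fq$, with Frobenius map $F$. A partition $\mu$ of $n$ determines a nilpotent orbit $\co_\mu$ and a generalized Gelfand-Graev representation (GGGR) $\Gamma_\mu$ of $G^F=\UU_n\fq$. For an irreducible complex representation $\pi$ of $G^F$, we put
\[
m_\mu(\pi):=\dim\mathrm{Wh}_{\co_\mu}(\pi)=\langle\pi,\Gamma_\mu\rangle .
\]

GGGRs are due to Kawanaka \cite{K}, who expressed their characters for $\GL_n\fq$ and $\UU_n\fq$ through Green polynomials. The orbits whose GGGRs contain $\pi$ have a largest element, the wavefront set of $\pi$. For general reductive groups we refer to Lusztig \cite{L} and Taylor \cite{T}. Further results on multiplicities were obtained by Andrews and Thiem \cite{AT} for $\GL_n\fq$, by Thiem and Vinroot \cite{TV} for degenerate Gelfand-Graev characters of $\UU_n\fq$, and by Digne, Lehrer and Michel \cite{DLM}, in particular for the subregular orbit.

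It is natural to ask what happens below the wavefront set. Over $p$-adic fields, every orbit in the closure of the wavefront set carries a nonzero model, by Gomez, Gourevitch and Sahi \cite{GGS} for $\GL_n$ and by Deng \cite{De} in general. Peng and Wang \cite[Theorems 1.1 and 1.2]{PW} used the descent method to prove, for $\UU_n\fq$, multiplicity one at the wavefront set and non-vanishing below it. They assume that $q$ is odd and sufficiently large and that the Jacobson-Morozov theorem holds. For finite symplectic and orthogonal groups, Wang \cite{W} has since determined the nonzero models, and Li and Wang \cite{LiW} have found the degrees and leading terms of their dimensions, again for large fields of large characteristic. Over an arbitrary finite field, Liu and Prasad \cite{LP} showed that generic representations of $\GL_n$ have all generalized Whittaker models.

In this paper we settle the question for unitary groups over every finite field. The answer differs from the one for large fields.

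\subsection{Main results}
For $a\in\overline{\mathbb F}_q^\times$, let $[a]$ be its orbit under $a\mapsto a^{-q}$, and let $d_a=\#[a]$. We call $[a]$ odd or even according to the parity of $d_a$. The orbits of size one are the $q+1$ elements of $\UU_1\fq$. As in \cite{PW}, $\pi$ is labelled by partitions $\cL_\pi([a])$ with $\sum_{[a]}d_a|\cL_\pi([a])|=n$. We regard partitions as vectors in $\Z^n$ and set
\[
\nu[a]:=\cL_\pi([a])^t,\qquad \ell(\pi):=\sum_{[a]}d_a\,\nu[a].
\]
For $\xi,\eta\in\Z^n$ with the same sum, define $\delta(\xi,\eta)\in\Z^{n-1}$ by
\[
\delta(\xi,\eta)_i=\sum_{j\le i}(\xi_j-\eta_j),
\]
and write $\eta\le\xi$ if $\delta(\xi,\eta)\in\N^{n-1}$, where $\N=\{0,1,\dots\}$. The wavefront set of $\pi$ is $\co_{\ell(\pi)}$.

Our first theorem contains both main statements of \cite{PW}, the first being the case $D=0$.

\begin{theorem}\label{main1}
(i) Assume that $q\ge n$. Let $\pi\in\Irr(\UU_n\fq)$, $\mu\le\ell(\pi)$ and $D=\frac12(\dim\co_{\ell(\pi)}-\dim\co_\mu)$. Then
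\[
(q+1-n)^D\le m_\mu(\pi)\le(q+1)^D .
\]
For all $q\ge n$ the lower bound is attained with $D=1$, and so is the upper bound if $q\ge3$.

(ii) We have $m_\mu(\pi)\ne0$ for all $\pi$ and all $\mu\le\ell(\pi)$ if and only if $q\ge n$.

(iii) The wavefront set of every $\pi$ is its only orbit of multiplicity one if and only if $q\ge n+1$.
\end{theorem}

For arbitrary $q$, the exceptional representations are detected by the sets
\[
L_i(\pi):=\{a\in\UU_1\fq\mid i\text{ is not a part of }\cL_\pi([a])\},\qquad 1\le i<n .
\]
If $\ell=\ell(\pi)\ne(1^n)$, let $\ell^-$ be the partition obtained from $\ell$ by replacing one largest part $\ell_1$ with the two parts $\ell_1-1$ and $1$.

\begin{theorem}\label{main2}
Let $q$ be arbitrary and $\ell(\pi)\neq(1^n)$. The following are equivalent:
\begin{itemize}
\item[(a)] $m_\mu(\pi)\ne0$ for every $\mu\le\ell(\pi)$;
\item[(b)] $m_{\ell^-}(\pi)\ne0$;
\item[(c)] there are $a_i\in L_i(\pi)$, $1\le i<n$, with $a_i\ne a_{i+1}$ for $1\le i<n-1$.
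\end{itemize}
\end{theorem}

Finally, we treat each pair $(\pi,\mu)$. Put $\rho=(n-1,\dots,1,0)$. A \emph{shuffle} of a partition $\nu$ is a vector $\eta\in\Z^n$ such that $\eta+\rho$ is a rearrangement of $\nu+\rho$ in which the odd entries are decreasing and the even entries are decreasing. For instance, $\nu$ is a shuffle of itself. The definition applies to $\nu=0$ as well.

\begin{theorem}\label{main3}
Assume that $q\ge3$. Then $m_\mu(\pi)\ne0$ if and only if one can replace finitely many of the $\nu[a]$ with $[a]$ odd by shuffles, in the sum $\sum d_a\nu[a]$, so that the resulting vector $\eta$ satisfies
\[
\mu\le\eta\qquad\text{and}\qquad\mu\equiv\eta\pmod 2 .
\]
\end{theorem}

This criterion fails for $q=2$. Theorem \ref{support} gives a longer one which is valid for every $q$.

We briefly describe the proof. Kawanaka's formula writes $m_\mu(\pi)$ as a Hall-Littlewood coefficient at $t=-q$. This already gives the wavefront set and multiplicity one for every $q$, and we claim no novelty for these two facts. Below the wavefront set, however, the formula is an alternating sum. We factor its generating series over all orbits $[a]$, including those that do not occur in $\pi$, and show that each factor has nonnegative coefficients (Theorem \ref{product}). The three theorems are read off from the factors.

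The factorization is suggested by the product formula for Gan-Gross-Prasad multiplicities in \cite[Theorem 5.1]{PW}. The use of eigenvalues absent from $\pi$ to produce nonzero models comes from the proof of \cite[Theorem 1.2]{PW}. Our proofs do not depend on these results.

Sections \ref{sec2} and \ref{sec3} recall the characters of $G^F$ and Kawanaka's formula. Section \ref{sec4} contains the combinatorial lemmas. The main theorems are proved in Section \ref{sec5}, and Section \ref{sec6} gives examples.

\section{Deligne-Lusztig characters of unitary groups}\label{sec2}

\subsection{Eigenvalues of semisimple elements}
The $m$-th iterate of $a\mapsto a^{-q}$ has $q^m-(-1)^m$ fixed points on $\overline{\mathbb F}_q^\times$. Hence
\begin{equation}\label{zeta}
B(z):=\prod_{[a]}\frac1{1-z^{d_a}}=\exp\sum_{m\ge1}\frac{q^m-(-1)^m}{m}z^m=\frac{1+z}{1-qz}.
\end{equation}
There are $(q+1)(q-2)/2$ orbits of size two and $(q^3-q)/3$ of size three. In particular, an orbit of size two exists exactly when $q\ge3$.

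\subsection{Classification of irreducible representations}
The $G^F$-classes of $F$-stable maximal tori $T_\sigma$ are indexed by the partitions $\sigma$ of $n$, with $|T_\sigma^F|=\prod_i(q^{\sigma_i}-(-1)^{\sigma_i})$. We write $z_\sigma$ and $\sgn(\sigma)$ for the centralizer order and the sign of a permutation of cycle type $\sigma$. The irreducible characters of symmetric groups are denoted by $\chi^\lambda$, with $\chi^{(m)}$ trivial.

Let $s$ be a semisimple element of the dual group in which each $a$ has multiplicity $|\cL_\pi([a])|$. The classes of $F$-stable maximal tori $T^*_\tau$ of its centralizer are indexed by the families $\tau=(\tau[a])$ of partitions with $|\tau[a]|=|\cL_\pi([a])|$. The type of $T^*_\tau$ in the whole group is the partition $\bar\tau$ with parts $d_a\tau[a]_i$. By Lusztig and Srinivasan \cite{LS}, for every $q$ the irreducible characters are
\begin{equation}\label{LS}
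\pi=\pm\sum_\tau\ \prod_{[a]}\frac{\chi^{\cL_\pi([a])}(\tau[a])}{z_{\tau[a]}}\ R^G_{T^*_\tau,s}.
\end{equation}
The trivial representation has $\cL_\pi([1])=(n)$.

\section{Generalized Gelfand-Graev representations and symmetric functions}\label{sec3}

\subsection{Kawanaka's formula}
Put $b(\mu)=\sum_i(i-1)\mu_i$, so that $\dim\co_\mu=n^2-n-2b(\mu)$. If $|\cdot|$ denotes the sum of the coordinates, then
\begin{equation}\label{codim}
|\delta(\ell,\mu)|=b(\mu)-b(\ell)=\tfrac12(\dim\co_\ell-\dim\co_\mu).
\end{equation}
Let $p_\sigma$, $s_\nu$ and $P_\mu(x;t)$ be the power sum, Schur and Hall-Littlewood polynomials in $x=(x_1,\dots,x_n)$. As in \cite[III (7.1)]{M}, write $p_\sigma=\sum_\mu X^\mu_\sigma(t)P_\mu(x;t)$.

Every prime is good for $G$, so $\Gamma_\mu$ is defined for every $q$.

\begin{theorem}[{Kawanaka \cite[(3.2.14)]{K}; see also \cite[Theorem 2.2]{C}}]\label{kaw}
For every $q$, the character $\Gamma_\mu$ vanishes outside the unipotent set, and on that set
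\[
\Gamma_\mu=(-1)^{b(\mu)+\lfloor n/2\rfloor}\sum_\sigma\frac{\sgn(\sigma)\,|T_\sigma^F|}{z_\sigma}\,X^\mu_\sigma(-q)\,Q_{T_\sigma},
\]
where $Q_{T_\sigma}$ is the Green function of $T_\sigma$.
\end{theorem}

\subsection{Multiplicities as coefficients}
Set
\[
y_i=x_{i+1}/x_i\quad(1\le i<n),\qquad y_{ij}=y_i\cdots y_{j-1}=x_j/x_i\quad(i<j).
\]
Then $x^{\eta-\xi}=y^{\delta(\xi,\eta)}$. For a power series $f(y)$, we denote the coefficient of $y^\gamma$ by $[y^\gamma]f$. The series $f(y^d)$ and $f(-y)$ are obtained by replacing each $y_i$ with $y_i^d$ and $-y_i$ respectively. We write $f\preceq g$ if $g-f$ has nonnegative coefficients.

For a partition $\nu$ with at most $n$ parts, put $S_\nu(y)=x^{-\nu}s_\nu(x)$. Then
\begin{equation}\label{tab}
S_\nu(y)=\sum\ \prod_{i<j}y_{ij}^{t_{ij}},\qquad 1\preceq S_\nu(y)\preceq\prod_{i<j}(1-y_{ij})^{-1}.
\end{equation}
Here the sum runs over the semistandard tableaux of shape $\nu$ with entries at most $n$, and $t_{ij}$ is the number of entries $j$ in row $i$. The upper bound holds because the $t_{ij}$ determine the tableau.

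\begin{proposition}\label{coef}
Let $\delta=\delta(\ell(\pi),\mu)$. Then
\[
m_\mu(\pi)=(-1)^{|\delta|}\,[y^\delta]\ \prod_{[a]}S_{\nu[a]}(y^{d_a})\prod_{i<j}\frac{1-y_{ij}}{1+qy_{ij}}.
\]
In particular, $m_\mu(\pi)=0$ unless $\mu\le\ell(\pi)$, and $m_{\ell(\pi)}(\pi)=1$.
\end{proposition}

\begin{proof}
The Green functions $Q_{T_\sigma}$ are orthogonal, with square norms $z_\sigma/|T_\sigma^F|$. So Theorem \ref{kaw} gives
\[
\langle R^G_{T^*_\tau,s},\Gamma_\mu\rangle=(-1)^{b(\mu)+\lfloor n/2\rfloor}\sgn(\bar\tau)X^\mu_{\bar\tau}(-q).
\]
Up to a sign independent of $\tau$, we have $\sgn(\bar\tau)=\prod\sgn(\tau[a])$. Moreover, $p_{\bar\tau}(x)=\prod p_{\tau[a]}(x^{d_a})$ and $\sum_\sigma z_\sigma^{-1}\sgn(\sigma)\chi^\lambda(\sigma)p_\sigma=s_{\lambda^t}$. By \eqref{LS}, there is therefore a sign $\epsilon$, independent of $\mu$, such that $\epsilon(-1)^{b(\mu)}m_\mu(\pi)$ is the coefficient of $P_\mu(x;-q)$ in
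\[
f=\prod_{[a]}s_{\nu[a]}(x^{d_a})=x^{\ell(\pi)}\prod_{[a]}S_{\nu[a]}(y^{d_a}).
\]

For the Hall-Littlewood scalar product, the basis dual to $(P_\mu)$ is given by the raising operator formula
\[
Q_\mu=\prod_{i<j}\frac{1-R_{ij}}{1-tR_{ij}}\,q_\mu ,
\]
and pairing with Macdonald's function $q_\alpha$ extracts the coefficient of $x^\alpha$; see \cite[III (2.15$'$), (4.8), (4.9)]{M}. Thus the coefficient of $P_\mu(x;t)$ in $f$ is the coefficient of $x^\mu$ in $f\prod_{i<j}(1-y_{ij})/(1-ty_{ij})$. For $\mu=\ell(\pi)$ it equals $1$. Since multiplicities are nonnegative, $\epsilon=(-1)^{b(\ell(\pi))}$. Now apply \eqref{codim}.
\end{proof}

\section{Shuffles and the positivity lemma}\label{sec4}

Fix a partition $\nu$ with at most $n$ parts. Define two power series with constant term $1$ by
\begin{equation}\label{A}
A^+_\nu(y)=\frac{S_\nu(y)}{\prod_{i<j}(1-y_{ij})},\qquad
A^-_\nu(-y)=\frac{S_\nu(y)}{\prod_{i<j}(1+y_{ij})}.
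\end{equation}
Every monomial $y^\gamma$, $\gamma\in\N^{n-1}$, has a positive coefficient in $A^+_\nu$. In this section we study $A^-_\nu$.

\subsection{Positivity}
Let $\beta=\nu+\rho$, and let $k$ be the number of its odd entries. Write the odd and the even entries in decreasing order as
\[
2(\kappa_j+k-j)+1\quad(1\le j\le k),\qquad 2(\kappa'_j+n-k-j)\quad(1\le j\le n-k).
\]
The partitions $\kappa,\kappa'$ form Littlewood's $2$-quotient of $\nu$ (cf.\ \cite[I.1, Example 8]{M}).

For a $k$-element subset $I\subset\{1,\dots,n\}$, let $\beta^I$ be the vector with the odd entries of $\beta$ in the positions $I$ and the even entries in the complement $I^c$, both in decreasing order. The shuffles of $\nu$ are the vectors $\beta^I-\rho$. Put
\[
\gamma^I=\delta(\beta,\beta^I)\in\N^{n-1}.
\]
Let $S_{\kappa,I}(y)$ be the Schur polynomial $s_\kappa(x_i:i\in I)$ divided by its leading monomial, and set
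\[
C_I(y)=S_{\kappa,I}(y)\,S_{\kappa',I^c}(y)\prod_{\substack{i<j\\ \#(\{i,j\}\cap I)=1}}(1-y_{ij})^{-1}.
\]
By \eqref{tab}, applied to the variables in $I$ and in $I^c$,
\begin{equation}\label{Cbound}
1\preceq C_I(y)\preceq\prod_{i<j}(1-y_{ij})^{-1}.
\end{equation}

\begin{lemma}[Positivity lemma]\label{pos}
We have
\[
A^-_\nu(y)=\sum_{\#I=k}y^{\gamma^I}C_I(y^2),
\]
and the vectors $\gamma^I$ are pairwise distinct modulo $2$.
\end{lemma}

\begin{proof}
The determinantal formula for $s_\nu$ gives
\[
A^-_\nu(-y)=x^{-\beta}\sum_{w\in \mathfrak S_n}\sgn(w)x^{w\beta}\Big/\prod_{i<j}(1-y_{ij}^2).
\]
Collect the terms in which the odd exponents occupy the positions $I$. Their sum is $\epsilon_I$ times the antisymmetrization of $x^{\beta^I}$ over the permutations preserving $I$, where $\epsilon_I$ is the sign of the permutation taking $\beta$ to $\beta^I$. By the determinantal formulas for $s_\kappa$ and $s_{\kappa'}$ in the squared variables, this antisymmetrization is
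\[
x^{\beta^I}S_{\kappa,I}(y^2)\,S_{\kappa',I^c}(y^2)\prod_{\substack{i<j\\ \#(\{i,j\}\cap I)\ne1}}(1-y_{ij}^2).
\]
Hence $A^-_\nu(-y)=\sum_I\epsilon_Iy^{\gamma^I}C_I(y^2)$.

One passes from $\beta$ to $\beta^I$ by exchanging adjacent entries of opposite parity. Each exchange changes one partial sum by an odd number and fixes the others. So $\epsilon_I=(-1)^{|\gamma^I|}$, which proves the formula. Finally, $\gamma^I$ modulo $2$ determines $\beta^I$ modulo $2$, and hence $I$.
\end{proof}

\subsection{Some coefficients}
We call $T\subset\{1,\dots,n-1\}$ \emph{free for $\nu$} if it contains no two consecutive integers and $\nu_i=\nu_{i+1}$ for all $i\in T$.

\begin{lemma}\label{free}
Let $\gamma\in\N^{n-1}$ have support $T$.

(i) If $T$ is free for $\nu$, then $[y^\gamma]A^-_\nu=1$.

(ii) If $\gamma\in\{0,1\}^{n-1}$ and $T$ is not free for $\nu$, then $[y^\gamma]A^-_\nu=0$.
\end{lemma}

\begin{proof}
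(i) Set $y_i=0$ for $i\notin T$. Among the $y_{ij}$, only the $y_{i,i+1}$ with $i\in T$ survive. Suppose that a tableau in \eqref{tab} has an entry $i+1$ in a row $i\in T$. Since $\nu_i=\nu_{i+1}$, there is an entry below it. That entry exceeds $i+1$, so the monomial of the tableau vanishes. Thus $S_\nu$ specializes to $1$, and $A^-_\nu$ specializes to $\prod_{i\in T}(1-y_i)^{-1}$.

(ii) Suppose that $\gamma\in\{0,1\}^{n-1}$ has a nonzero coefficient. By Lemma \ref{pos}, $\gamma=\gamma^I$ for some $I$. Let $i\in T$. As $\beta$ is strictly decreasing, $\gamma^I_i=1$ forces $\beta_i-\beta_{i+1}=1$ and
\[
\{\beta^I_1,\dots,\beta^I_i\}=\{\beta_1,\dots,\beta_{i-1},\beta_{i+1}\}.
\]
So $\nu_i=\nu_{i+1}$. If also $i+1\in T$, then the first $i+1$ entries of $\beta^I$ would omit $\beta_{i+1}$, which is impossible. Hence $T$ is free.
\end{proof}

\subsection{The support}
The next lemma is needed only to cover $q=2$. Let $W_I$ be the group generated by the transpositions $(i,i+1)$ that preserve $I$. Let $\Sigma(\nu)$ be the set of vectors $\delta(\beta,\theta)$, where $\theta\in\Z^n$ satisfies, for some $k$-element set $I$,
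\begin{equation}\label{sigma}
\theta\equiv\beta^I\pmod2,\qquad w(\theta-2\rho)\le\beta^I-2\rho\quad\text{for all }w\in W_I .
\end{equation}
The proof below follows the usual description of the weights of parabolic Verma modules (cf.\ \cite{Kh}).

\begin{lemma}\label{supp}
The monomial $y^\gamma$ occurs in $A^-_\nu$ if and only if $\gamma\in\Sigma(\nu)$.
\end{lemma}

\begin{proof}
Write $\gamma=\delta(\beta,\theta)$. Only a term of Lemma \ref{pos} with $\theta\equiv\beta^I\pmod 2$ can contain $y^\gamma$. Fix such an $I$, and put $\xi=\beta^I-2\rho$ and $\eta=\theta-2\rho$. We must decide whether $x^\eta$ occurs in $f=x^\xi C_I(y^2)$.

The orbits of $W_I$ on $\{1,\dots,n\}$ are intervals, which we call blocks. If $i$ is the $j$-th element of $I$, then $\xi_i-2\kappa_j$ depends only on $i-j$, and similarly for $I^c$. Therefore
\[
f=x^c\,s_\kappa(x_i^2:i\in I)\,s_{\kappa'}(x_i^2:i\notin I)\prod_{\substack{i<j\\ \#(\{i,j\}\cap I)=1}}(1-x_j^2/x_i^2)^{-1}
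\]
with $c$ constant on each block. So $f$ is $W_I$-invariant. All its exponents are $\le\xi$, and hence \eqref{sigma} is necessary.

Conversely, assume \eqref{sigma}. By invariance we may suppose that $\eta$ is weakly decreasing on each block. Write $\delta(\xi,\eta)=2g$ with $g\in\N^{n-1}$. Let $f_0$ be the part of $f$ having the same degree as $x^\eta$ in each block. By the displayed formula, $x^{-c}f_0$ is the character, evaluated at $x^2$, of a finite-dimensional rational representation of $\prod_J\GL_{\#J}(\mathbb C)$, where $J$ runs over the blocks.

The series $f_0$ contains $x^{\xi'}=x^\xi\prod_iy_i^{2g_i}$, where $i<n$ runs over the last elements of the blocks. Indeed, $(1-y_i^2)^{-1}$ is a factor of $f$ for each such $i$. On every block, $\xi'$ is weakly decreasing and dominates $\eta$. Any dominant weight below a dominant weight of a finite-dimensional representation is again a weight of it. Applying this to $(\eta-c)/2$ and $(\xi'-c)/2$, we see that $x^\eta$ occurs in $f_0$.
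\end{proof}

\section{Proof of main results}\label{sec5}

Throughout this section, $\ell=\ell(\pi)$ and $\delta=\delta(\ell,\mu)$. We put $A_{[a]}=A^+_{\nu[a]}$ for even $[a]$ and $A_{[a]}=A^-_{\nu[a]}$ for odd $[a]$.

\subsection{The multiplicity formula}

\begin{theorem}\label{product}
For every $q$,
\[
m_\mu(\pi)=[y^\delta]\prod_{[a]}A_{[a]}(y^{d_a})=\sum_{(\gamma[a])}\ \prod_{[a]}\,[y^{\gamma[a]}]A_{[a]},
\]
where the sum runs over the families $\gamma[a]\in\N^{n-1}$ with $\sum d_a\gamma[a]=\delta$. Every factor on the right is a nonnegative integer.
\end{theorem}

\begin{proof}
By \eqref{zeta},
\[
\frac{1-y_{ij}}{1+qy_{ij}}=\prod_{[a]\text{ even}}(1-y_{ij}^{d_a})^{-1}\prod_{[a]\text{ odd}}(1+y_{ij}^{d_a})^{-1}.
\]
So the series in Proposition \ref{coef} is $\prod_{\text{even}}A^+_{\nu[a]}(y^{d_a})\prod_{\text{odd}}A^-_{\nu[a]}(-y^{d_a})$. These products converge formally, since there are finitely many orbits of each size. The substitution $y\mapsto-y$ absorbs the sign $(-1)^{|\delta|}$ and gives the formula. Nonnegativity follows from \eqref{A} and Lemma \ref{pos}.
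\end{proof}

Combining this with Lemma \ref{supp}, we obtain the general non-vanishing criterion.

\begin{theorem}\label{support}
For every $q$, we have $m_\mu(\pi)\ne0$ if and only if $\delta=\sum d_a\gamma[a]$, with $\gamma[a]\in\Sigma(\nu[a])$ for odd $[a]$ and $\gamma[a]\in\N^{n-1}$ for even $[a]$. \qed
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main3}]
The condition in the theorem says that there are vectors $\gamma^{I[a]}$, attached to the partitions $\nu[a]$ with $[a]$ odd and almost all zero, such that
\[
\delta-\sum_{[a]\text{ odd}}d_a\gamma^{I[a]}=2g\qquad\text{for some }g\in\N^{n-1}.
\]
In a nonzero term of Theorem \ref{product}, Lemma \ref{pos} gives $\gamma[a]\in\gamma^{I[a]}+2\N^{n-1}$ for odd $[a]$, while $d_a\gamma[a]\in2\N^{n-1}$ for even $[a]$. So the condition is necessary.

Conversely, assume that it holds. As $q\ge3$, there is an orbit $[a_0]$ of size two. Take $\gamma[a_0]=g$, take $\gamma[a]=\gamma^{I[a]}$ for odd $[a]$, and take $\gamma[a]=0$ otherwise. The corresponding term is positive.
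\end{proof}

\subsection{Reduction to a single orbit}
The number of parts of $\cL_\pi([a])$ equal to $i$ is $\nu[a]_i-\nu[a]_{i+1}$. Thus $a\in\UU_1\fq$ lies in $L_i(\pi)$ exactly when $\nu[a]_i=\nu[a]_{i+1}$.

\begin{corollary}\label{color}
Let $\mu\le\ell$, and let $T$ be the support of $\delta$. Then $m_\mu(\pi)$ is at least the number of families $(a_i)_{i\in T}$ such that $a_i\in L_i(\pi)$, and $a_i\ne a_{i+1}$ whenever $i,i+1\in T$. Equality holds if $\delta\in\{0,1\}^{n-1}$.
\end{corollary}

\begin{proof}
Given such a family, put $\gamma[a]_i=\delta_i$ if $i\in T$ and $a=a_i$, and $\gamma[a]_i=0$ otherwise. The support of $\gamma[a]$ is free for $\nu[a]$. By Lemma \ref{free}(i), we get a term equal to $1$ in Theorem \ref{product}, and different families give different terms.

If $\delta\in\{0,1\}^{n-1}$, then only orbits of size one can have $\gamma[a]\neq0$. By Lemma \ref{free}(ii), there are no other nonzero terms.
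\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Corollary \ref{color} shows that (c) implies (a), and (a) implies (b) because $\ell^-\le\ell$.

Assume (b). Let $u$ be the number of parts of $\ell$ equal to $\ell_1$, and let $v<n$ be the number of its nonzero parts. Then $\delta(\ell,\ell^-)$ is the indicator vector of $\{u,\dots,v\}$. The equality case of Corollary \ref{color} provides $a_u,\dots,a_v$ as in (c). For $i<u$ or $i>v$ we have $\ell_i=\ell_{i+1}$, so $L_i(\pi)=\UU_1\fq$. Hence the sequence can be extended in both directions, one term at a time.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{count}
Assume that $q\ge n$, and let $E$ be a set of at most $n$ orbits. Then
\[
\prod_{[a]\notin E}\frac1{1-z^{d_a}}\succeq\frac1{1-(q+1-n)z}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal P=1+z\N[[z]]$, which is closed under multiplication. It contains $(1-z)^{-1}$ and every $(1-z^d)/(1-z)$. So the left side lies in $B(z)(1-z)^n\mathcal P$. For an integer $c\ge2$,
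\[
\frac{1-z}{1-cz}=\frac{H_c(z)}{1-(c-1)z},\qquad H_c(z)=1+\frac{(c-1)z^2}{1-cz}\in\mathcal P .
\]
Using this $n-1$ times, we get
\[
B(z)(1-z)^n=\frac{(1-z^2)H_qH_{q-1}\cdots H_{q-n+2}}{1-(q+1-n)z}.
\]
The coefficients of $H_q$ are $1,0,q-1,(q-1)q,\dots$, so $(1-z^2)H_q\in\mathcal P$. The lemma follows.
\end{proof}

\begin{proposition}\label{lower}
If $q\ge n$ and $\mu\le\ell$, then $m_\mu(\pi)\ge(q+1-n)^{|\delta|}$.
\end{proposition}

\begin{proof}
Consider the families $(\gamma[a])$ in Theorem \ref{product} such that, for every odd $[a]$, the support of $\gamma[a]$ is free for $\nu[a]$. Each contributes at least $1$, by Lemma \ref{free}(i). We count them by choosing the coordinates $i=1,\dots,n-1$ in turn, with the convention $\gamma[a]_0=\delta_0=0$.

At step $i$, we need $\sum d_a\gamma[a]_i=\delta_i$, and we need $\gamma[a]_i=0$ on the set
\[
E=\{[a]\text{ odd}\mid\gamma[a]_{i-1}>0\text{ or }\nu[a]_i>\nu[a]_{i+1}\}.
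\]
Whatever the earlier choices were, $\#E\le\delta_{i-1}+\ell_i\le\ell_1+\dots+\ell_i\le n$. By Lemma \ref{count}, there are at least $(q+1-n)^{\delta_i}$ choices at this step.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{upper}
If $q\ge n$ and $\mu\le\ell$, then $m_\mu(\pi)\le(q+1)^{|\delta|}$.
\end{proposition}

\begin{proof}
If $n=2$, then $\delta_1\le1$ and Corollary \ref{color} applies. Assume that $n\ge3$ and put $e=\lfloor n/2\rfloor$, so that $e+1\le q-1$.

Let $K(y)=\prod_{j\ge i+2}(1-y_{ij})^{-1}$. Since the $\gamma^I$ are distinct modulo $2$, Lemma \ref{pos} and \eqref{Cbound} give
\[
A^-_\nu(y)\preceq K(y^2)\prod_i(1-y_i)^{-1}.
\]
By definition, $A^+_\nu(y)=S_\nu(y)K(y)\prod_i(1-y_i)^{-1}$. At most $e$ even orbits have $\nu[a]\ne0$, and for these $S_{\nu[a]}(y^{d_a})\preceq\prod_{i<j}(1-y_{ij}^2)^{-1}$ by \eqref{tab}. Moreover,
\[
\prod_{[a]\text{ odd}}(1-z^{2d_a})^{-1}\prod_{[a]\text{ even}}(1-z^{d_a})^{-1}\preceq B(z)B(-z)=\frac{1-z^2}{1-q^2z^2}.
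\]
Multiplying over all orbits, we find $\prod A_{[a]}(y^{d_a})\preceq R(y)\prod_iB(y_i)$, where
\[
R(y)=\prod_{j\ge i+2}\frac{1-y_{ij}^2}{1-q^2y_{ij}^2}\ \prod_{i<j}(1-y_{ij}^2)^{-e}.
\]
Each factor of $R$ is a series in the $y_i^2$ with nonnegative coefficients.

Let $T=\{i\mid\delta_i\ge2\}$, and let $y^0$ be the point with $y^0_i=1/q$ for $i\in T$ and $y^0_i=0$ otherwise. A monomial of $R$ which divides $y^\delta$ involves only variables indexed by $T$. The coefficients of $B$ are $B_0=1$ and $B_m=(q+1)q^{m-1}$ for $m\geq1$, so $B_{m-j}\le q^{-j}B_m$ for $0\le j\le m$. Hence
\[
m_\mu(\pi)\le R(y^0)\prod_iB_{\delta_i}.
\]

Group the factors of $R(y^0)$ by their first index $i$. For $i\notin T$ they equal $1$. For $i\in T$ we have $0\le y^0_{ij}\le q^{-(j-i)}$, so their product is at most
\[
\prod_{h\ge2}\frac{1-q^{-2h}}{1-q^{2-2h}}\prod_{h\ge1}(1-q^{-2h})^{-e}
\le\prod_{h\ge1}(1-q^{-2h})^{-e-1}
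\le\Big(1-\frac{e+1}{q^2-1}\Big)^{-1}\le\frac{q+1}q .
\]
Here the first product telescopes to $(1-q^{-2})^{-1}$. Finally, $B_m=(q+1)^m$ for $m\le1$, and $\frac{q+1}qB_m\le(q+1)^m$ for $m\ge2$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The inequalities in (i) are Propositions \ref{lower} and \ref{upper}, in view of \eqref{codim}. They imply the ``if'' parts of (ii) and (iii).

For the rest, let $q$ be arbitrary and let every $\cL_\pi([a])$ be a single column, so that $\ell(\pi)=(n)$. Let $r$ be the number of $a\in\UU_1\fq$ with $\cL_\pi([a])\ne0$. By Corollary \ref{color},
\begin{equation}\label{subreg}
m_{(n-1,1)}(\pi)=\#L_1(\pi)=q+1-r .
\end{equation}
Every value $1\le r\le\min(n,q+1)$ occurs. If $q\ge3$, then $r=0$ occurs too, since there are orbits of sizes two and three. Taking $r=n$ and $r=0$ gives the equality cases in (i). If $q<n$, then $r=q+1$ gives multiplicity zero, which completes (ii). If $q\le n$, then $r=q$ gives multiplicity one, which completes (iii).
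\end{proof}

\section{Calculation of some generalized Whittaker models}\label{sec6}

\subsection{Orbits with two Jordan blocks}
Let $\pi$ be generic, with $\cL_\pi([a])=(1^{c_a})$, and let $0\le j\le n/2$. Setting $y_2=\dots=y_{n-1}=0$ in Proposition \ref{coef}, we obtain
\[
m_{(n-j,j)}(\pi)=[z^j]\ \frac{1+z}{1-qz}\prod_{[a]}\sum_{h=0}^{c_a}(-z)^{hd_a}.
\]
For example, the Steinberg representation of $\UU_4\fq$ has $m_{(3,1)}=q$ and $m_{(2,2)}=q^2$. These values differ from the tables in Section 8 of the June 2023 version of \cite{PW}, which count $q-1$ rather than $q+1$ characters of $\UU_1\fq$.

Under the same specialization, the series $A_{[a]}$ of an odd orbit becomes $1+z^2+\dots+z^{c_a-1}$ if $c_a$ is odd, and $(1+z^{c_a+1})/(1-z^2)$ if $c_a$ is even. So for $q\ge3$, we have $m_{(n-j,j)}(\pi)=0$ if and only if $j$ is odd and
\[
j<\min\{d_a(c_a+1)\mid d_a\text{ odd},\ c_a\text{ even}\}.
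\]
Fix an odd integer $J$. Take $c_a=1$ for all odd orbits of size at most $J$, and $c_a=0$ otherwise. Then, for $0\le j\le J$, the models at the orbits $\co_{(n-j,j)}$ are alternately nonzero and zero.

\subsection{Two further examples}
Let $n=3q$, and let $\cL_\pi([a])=(2,1)$ for exactly $q$ elements $a\in\UU_1\fq$. Then $\ell(\pi)=(2q,q)$, and $L_1(\pi)=L_2(\pi)$ has one element. Corollary \ref{color} gives
\[
m_{(2q-1,q+1)}(\pi)=m_{(2q,q-1,1)}(\pi)=1,\qquad m_{(2q-1,q,1)}(\pi)=0 .
\]
So condition (c) of Theorem \ref{main2} is stronger than the non-emptiness of all the $L_i(\pi)$.

Next let $q=2$ and $n=6$. Let $\cL_\pi([a])=(1)$ for the three orbits of size one and for one orbit of size three. Then
\[
m_{(4,2)}(\pi)=[z^2]\,\frac{(1+z)(1-z)^3(1-z^3)}{1-2z}=0,
\]
although $(4,2)\le(6)$ and the two partitions are congruent modulo $2$. Hence Theorem \ref{main3} does not extend to $q=2$, where Theorem \ref{support} must be used.

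\end{document}
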